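\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Minors of decomposition matrices and\\ Brauer's $k(B)$-conjecture}
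\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Sambale proved that a block with Cartan matrix $C$ satisfies $k(B)\le(\det C-1)/l(B)+l(B)$. We obtain this from a direct count of the nonzero minors of the decomposition matrix.

The same count yields a condition on the fusion system of a major subsection which implies Brauer's $k(B)$-conjecture. From it we derive Sambale's theorems on defect groups with a central cyclic subgroup whose quotient is a metacyclic $2$-group, has order at most $9$, or has order $16$ (with his one exception). Only the defect group $Q_8\times C_2^2$ needs an additional argument. The proofs use neither the theory of tame blocks, nor perfect isometries, nor a computer, nor the classification of finite simple groups.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $B$ is a $p$-block of a finite group $G$ with defect group $D$, Cartan matrix $C$ and fusion system $\F$. It has $k(B)$ ordinary and $l(B)$ modular irreducible characters. We view the inertial quotient $E$ of $B$ as a complement to $\operatorname{Inn}(D)$ in $\Aut_\F(D)$ and put $e(B):=|E|$. Brauer's $k(B)$-conjecture predicts $k(B)\le|D|$.

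In \cite{S1}, Sambale found a sharper bound for blocks with $\det C=|D|$ and $l(B)\le4$. He went on to prove the conjecture for three classes of groups $D/\gen u$, where $u\in\Z(D)$. His method determines the possible Cartan matrices of blocks with defect group $D/\gen u$ group by group. It draws on tame blocks, on isometries of Usami and Puig, on computer enumerations and, for order $16$, on the classification of finite simple groups. Theorems~\ref{det}--\ref{index16} below recover these results (Theorems~1--4 and 6 of \cite{S1}) in full. We do not recover the block invariants computed there on the way, or the results quoted there from other papers.

An inequality of Brauer reduces the problem to a lower bound for the quadratic form $C^{-1}$ of a major subsection. By Cramer's rule, a value of this form is a quotient of two Gram determinants. We bound the numerator by counting minors and the denominator by lower defect groups. The outcome is a condition which involves the fusion system alone.

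The closest earlier work is Sambale's \cite[Lemma~4]{S3} and \cite[Proposition~11]{S4}. The latter treats abelian defect groups and already exploits repeated rows of the decomposition matrix. We replace the induction in the former by a direct count, and we extend the latter to nonabelian defect groups. The extension lets us change the subsection. If a quaternion subgroup of $D/\gen u$ obstructs the condition, we divide by an involution in $D'$ instead of by $u$. This is what removes the need for tame blocks.

\section{An upper bound for $k(B)$ from the Cartan determinant}

The Cauchy--Binet formula was applied to decomposition matrices in \cite{S1,S3}. The count in part (ii) below is known in matroid theory: Dinolt \cite{Dinolt} and Murty \cite{Murty} showed that a connected matroid of rank $r$ on $k$ elements has at least $r(k-r)+1$ bases. We prove it with the shortest path device familiar from matroid intersection.

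\begin{Lemma}\label{minors}
Let $X\in\mathbb Z^{k\times r}$ have rank $r$, and let $W\le\mathbb Q^k$ be its column space.
\begin{enumerate}[(i)]
\item If $W$ contains no standard basis vector, then $\det(X^\T X)\ge r+1$.
\item If $X(X^\T X)^{-1}X^\T$ has a row without zero entries, then $\det(X^\T X)\ge r(k-r)+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Cauchy--Binet, $\det(X^\T X)$ is at least the number of nonzero $r\times r$ minors of $X$. This number depends only on $W$. After permuting coordinates, $W$ is the column space of a rational matrix $\binom{1_r}{Y}$. Its nonzero $r\times r$ minors correspond to the nonsingular square submatrices of $Y$, including the empty one.

In case (i), each of the $r$ columns of $Y$ has a nonzero entry, and the claim follows.

In case (ii), consider the bipartite graph on the rows and columns of $Y$ whose edges are the nonzero entries. It is connected, for otherwise the orthogonal projection $X(X^\T X)^{-1}X^\T$ onto $W$ would split into diagonal blocks. For each row $i$ and each column $j$, choose a shortest path from $i$ to $j$. It has no chords. So its vertices, taken in order, select a triangular submatrix of $Y$ with nonzero diagonal. This submatrix determines the path, hence its ends $i$ and $j$. We have found $r(k-r)$ distinct nonempty nonsingular submatrices.
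\end{proof}

\begin{Theorem}\label{det}
Every block $B$ satisfies
\[k(B)\le\frac{\det C-1}{l(B)}+l(B).\]
In particular, $k(B)\le(|D|-1)/l(B)+l(B)$ if $\det C=|D|$. This bound is sharp.
\end{Theorem}
\begin{proof}
Let $Q$ be the decomposition matrix of $B$. The row of $QC^{-1}Q^\T$ belonging to a character of height $0$ has no zero entry \cite[Theorem~V.9.5]{Feit}. Apply Lemma~\ref{minors}(ii) to $Q$. Equality holds for the principal block of the Frobenius group $\mathbb F_{p^d}\rtimes C_l$, where $l\mid p^d-1$.
\end{proof}

For $\det C=|D|$ and $l(B)\le4$ this is \cite[Theorem~1]{S1}, proved there by reduction theory of quadratic forms. The general statement is \cite[Theorem~5]{S3}.

\section{A condition on the fusion system}

Each $u\in D$ determines a $B$-subsection $(u,b_u)$. Let $C_u$ be the Cartan matrix of $b_u$. For $\chi\in\Irr(B)$, let $d^u_\chi$ be the row of generalized decomposition numbers, and let $m^u_\chi:=d^u_\chi C_u^{-1}\overline{d^u_\chi}{}^\T\ge0$ be the contribution. The focal subgroup $\foc(\F)\unlhd D$ is generated by the elements $x^{-1}y$ with $x$ and $y$ conjugate in $\F$. We use the basic theory of fusion systems \cite{AKO} and the following standard facts.

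\begin{enumerate}[(I)]
\item\label{orth} Columns of generalized decomposition numbers for nonconjugate subsections are orthogonal, and $\sum_\chi m^u_\chi=l(b_u)$. If $u\in\Z(D)$, then $d^u_\chi\ne0$ for all $\chi$ (see \cite[Sections~IV.6, V.9]{Feit} and \cite[Proposition~1.36]{Book}).
\item\label{dom} If $\gen u$ is fully centralized, for instance if $u\in\Z(D)$, then $b_u$ has defect group $\C_D(u)$ and fusion system $\C_\F(u)$. It dominates a block with defect group $\C_D(u)/\gen u$, fusion system $\C_\F(u)/\gen u$ and Cartan matrix $|\gen u|^{-1}C_u$. For $u\in\Z(D)$, both blocks have inertial quotient $\C_E(u)$ (see \cite[Lemma~3]{S4}).
\item\label{star} Let $\lambda$ be a generalized character of $D$ which is constant on $\F$-classes. Then there is a generalized character $\lambda*\chi$ of $B$ with rows $\lambda(u)d^u_\chi$ \cite{BP1}. Hence
\[(\lambda*\chi,\chi)=\sum_u\lambda(u)m^u_\chi\in\mathbb Z,\]
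where $u$ runs through representatives of the $\F$-classes. In this way the group $\Irr(D/\foc(\F))$ acts on $\Irr(B)$ \cite{Robinson}.
\item\label{nil} A nilpotent block has only one irreducible Brauer character \cite{BP2}.
\item\label{lower} Write $1_B$ for the block idempotent in characteristic $p$ and $K^+$ for a class sum. The elements $K^+1_B$ with $K$ $p$-regular span a space of dimension $l(B)$. Every elementary divisor of $C$ is the order of a defect group $R$ of a $p$-regular class $K$ with $\Br_R(K^+1_B)\ne0$. The largest one is $|D|$, and it occurs once (see \cite{Olsson80} and \cite[Section~V.10]{Feit}).
\end{enumerate}

Put $n(\F):=|\Z(D):\Z(D)\cap\foc(\F)|$. We call $\F$ \emph{admissible} if
\[\lvert\C_S(\alpha)\rvert\le n(\F)\qquad\text{for all $S\le D$ and all $p'$-elements $1\ne\alpha\in\Aut_\F(S)$.}\]
The left side will bound the elementary divisors of $C$, and the right side will count repeated rows. The first step is a variant of Fujii's criterion \cite{Fujii} for $\det C=|D|$.

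\begin{Lemma}\label{eldiv}
Every elementary divisor of $C$ other than $|D|$ is at most $\lvert\C_S(\alpha)\rvert$ for some $S\le D$ and some $p'$-element $1\ne\alpha\in\Aut_\F(S)$.
\end{Lemma}
\begin{proof}
Take $K$ and $R$ as in \eqref{lower} with $|R|<|D|$. There is a $B$-subpair $(R,e)$ with $(K\cap\C_G(R))^+e\ne0$. Put $T:=\N_G(R,e)$.

Suppose that $l(e)=1$. By \eqref{lower}, every class $L\subseteq K$ of $\C_G(R)$ satisfies $L^+e=\omega_Le$ for a scalar $\omega_L$. These scalars are constant on $T$-orbits and have nonzero sum. So $\omega_L\ne0$ for some $L$ in an orbit of length prime to $p$. For $x\in L$, the group $R$ is a Sylow subgroup of $\C_G(x)$. Hence $L$ has defect group $\Z(R)$, and then so has $e$. Moreover, $R\C_G(R)$ has $p'$-index in the stabilizer $\C_T(x)\C_G(R)$ of $L$, hence in $T$. By Brauer's extended first main theorem, $R$ is a defect group of $B$, a contradiction.

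By \eqref{nil}, $e$ is not nilpotent. Thus some $p'$-element of $\C_G(R)$ normalizes an $e$-subpair $(S_0,f)$ without centralizing $S_0$. It induces a nontrivial automorphism of $S:=RS_0$ which fixes $R$ pointwise. Conjugating the $B$-subpair $(S,f)$ into the Sylow subpair gives the claim.
\end{proof}

\begin{Lemma}\label{minimum}
If $\F$ is admissible, then $|D|\,xC^{-1}x^\T\ge l(B)$ for all $0\ne x\in\mathbb Z^{l(B)}$.
\end{Lemma}
\begin{proof}
Put $l:=l(B)$ and $n:=n(\F)$. We may assume that $l\ge2$ and that $x$ is primitive. After a change of basic set, $x=(1,0,\ldots,0)$. Let $Q'$ be the decomposition matrix without its first column. Cramer's rule and Lemma~\ref{eldiv} give
\[xC^{-1}x^\T=\frac{\det(Q'^\T Q')}{\det C},\qquad\det C\le n^{l-1}|D|.\]
By \eqref{orth}, a character in $\Irr(D/\foc(\F))$ which fixes some $\chi\in\Irr(B)$ is trivial on $\Z(D)$. So every orbit in \eqref{star} has length at least $n$. Characters in the same orbit have the same row in $Q'$. Let $X$ consist of one row of $Q'$ from each orbit. Then $X$ has rank $l-1$, and $\det(Q'^\T Q')\ge n^{l-1}\det(X^\T X)$ by Cauchy--Binet. It remains to show $\det(X^\T X)\ge l$.

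By Lemma~\ref{minors}(i), this can only fail if the indicator vector of an orbit $O$ lies in the column space of $Q'$. In that case $\sum_{\chi\in O}d^v_\chi=0$ for all $1\ne v\in D$, by \eqref{orth}. Now $\foc(\F)\ne1$ by \eqref{nil}, so we can choose $1\ne v\in\Z(D)\cap\foc(\F)$. Then $d^v_\chi$ is nonzero and constant on $O$, a contradiction.
\end{proof}

The passage from such a minimum to $k(B)$ is due to Brauer \cite[Theorem~V.9.17]{Feit}. We include the argument.

\begin{Proposition}\label{criterion}
If $\C_\F(u)/\gen u$ is admissible for some $u\in\Z(D)$, then $k(B)\le|D|$.
\end{Proposition}
\begin{proof}
Put $l:=l(b_u)$ and $q(x):=|D|\,xC_u^{-1}\overline x^\T$. By \eqref{dom} and Lemma~\ref{minimum}, $q(x)\ge l$ for $0\ne x\in\mathbb Z^l$. Let $\zeta$ be a root of unity of order $N:=\max\{p,|\gen u|\}$, and write $d^u_\chi=\sum_{i=0}^{N-1}a_i\zeta^i$ with $a_i\in\mathbb Z^l$. The trace from $\mathbb Q(\zeta)$ to $\mathbb Q$ of $\zeta^i$ is $(p-1)N/p$ if $\zeta^i=1$, it is $-N/p$ if $\zeta^i$ has order $p$, and it is $0$ otherwise. Therefore
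\[\operatorname{Tr}q(d^u_\chi)=\frac Np\sum_{\substack{i<j\\ i\equiv j\ (\mathrm{mod}\ N/p)}}q(a_i-a_j).\]
Since $d^u_\chi\ne0$, the $p$ vectors $a_i$ in some residue class are not all equal. So at least $p-1$ differences are nonzero, and $\operatorname{Tr}q(d^u_\chi)\ge[\mathbb Q(\zeta):\mathbb Q]\,l$. Now take the trace of $\sum_\chi q(d^u_\chi)=|D|\,l$.
\end{proof}

A group acts \emph{freely} if its nontrivial elements have no nontrivial fixed points. For abelian $D$, the bound in the next corollary is \cite[Proposition~11]{S4}.

\begin{Corollary}\label{free}
Let $u\in\Z(D)$ be such that $P:=D/\gen u$ is abelian. Suppose that $H:=\C_E(u)$ acts freely on $[P,H]$, as it does if $|H|$ is $1$ or a prime. Then $\C_\F(u)/\gen u$ is admissible and $k(B)\le|D|$.
\end{Corollary}
\begin{proof}
All morphisms of this fusion system are restrictions of elements of $H$. Its focal subgroup $[P,H]$ has index $\lvert\C_P(H)\rvert$, and $\C_P(h)=\C_P(H)$ for $1\ne h\in H$.
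\end{proof}

\section{Brauer's $k(B)$-conjecture for central extensions}

Besides \cite[Theorem~2]{S1}, the next theorem appears in \cite[Theorem~13.8]{Book}. The proofs known to us rest on the work of Brauer \cite{Brauer74} and Olsson \cite{Olsson75} on tame blocks. Ours needs no block invariants, but only two facts about groups and fusion.
\begin{itemize}
\item A metacyclic $2$-group with a nontrivial automorphism $\alpha$ of odd order is isomorphic to $C_{2^r}^2$ or $Q_8$ \cite[Lemma~1]{Mazurov}. The fixed points of $\alpha$ are trivial in the first case and form the center in the second.
\item Every saturated fusion system $\E$ on $D$ satisfies $\foc(\E)\cap\Z(\E)=D'\cap\Z(\E)$ \cite[Example~2.16(ii)]{Survey}. Indeed, the transfer $D\to D/D'$ of \cite[Section~2]{DGPS} has kernel $\foc(\E)$ and is a $p'$-power map on $\Z(\E)$.
\end{itemize}

\begin{Theorem}\label{metacyclic}
If $P:=D/\gen u$ is a metacyclic $2$-group for some $u\in\Z(D)$, then $k(B)\le|D|$.
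\end{Theorem}
\begin{proof}
If $P$ has no subgroup $Q_8$, then every fusion system on $P$ is admissible by the first fact, and Proposition~\ref{criterion} applies. So let $Q_8\cong U\le P$. We shall replace $u$ by an involution in $D'$.

Let $N\unlhd P$ be cyclic with cyclic quotient. Then $|U\cap N|=4$, and $j\in U\setminus N$ inverts $U\cap N$. So $j$ does not induce a square in $\Aut(N)$, and $jN$ generates $P/N$. It follows that $|P:N|=2$, $\Z(P)=\gen{j^2}$ and $|P'|=|N|/2$ (compare \cite[Proposition~10.19]{Berkovich}).

The preimage $A$ of $N$ in $D$ is abelian. If $y$ is a preimage of $j$, then $y^2\in A$ is central, so $\Z(D)$ is the preimage of $\Z(P)$. The map $a\mapsto[a,y]$ is an epimorphism $A\to D'$ with kernel $\Z(D)$. Hence $|D'|=|P'|$, and $D'$ maps isomorphically onto $P'$. Its unique involution $z$ satisfies
\[\Z(D)=\gen u\times\gen z,\qquad D'\cap\Z(D)=\gen z.\]

Put $\E:=\C_\F(z)$. We claim that $\Z(\E)=\Z(D)$. An automorphism of $\Z(D)$ of odd order which fixes $z$ is trivial. So by Burnside's fusion argument, distinct elements of $\Z(D)$ are not $\E$-conjugate. Suppose that $c\in\Z(D)$ is $\E$-conjugate to $w\notin\Z(D)$. Passing to powers, we may assume $w^2\in\Z(D)$. If $w\in A$, then $[w,y]=z$. If $w\notin A$, then $[a,w]=[a,y]=z$ for some $a\in A$. Either way $w$ is conjugate to $wz$. Then $c$ is $\E$-conjugate to $cz$, a contradiction. The claim now follows from Alperin's fusion theorem.

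By the second fact, $\foc(\E)\cap\Z(D)=\gen z$, so $n(\E/\gen z)\ge|\Z(D):\gen z|$. A nontrivial automorphism of odd order in $\E/\gen z$ lifts and extends to some $\alpha\in\Aut_\E(S)$ of odd order with $\Z(D)\le S$. This $\alpha$ centralizes $\Z(D)$. So it acts nontrivially on the metacyclic group $S/\gen u$ and fixes $z\gen u\ne1$. By the first fact, $\C_S(\alpha)=\Z(D)$. By coprime action, $\alpha$ has exactly $|\Z(D):\gen z|$ fixed points on $S/\gen z$. Thus $\E/\gen z$ is admissible, and Proposition~\ref{criterion} applies to $z$.
\end{proof}

For abelian $D$, every element gives a major subsection. Larger ranks than those below are treated in \cite{S4}, where regular orbits of abelian subgroups of $E$ are used in a similar way.

\begin{Proposition}\label{abelian}
Let $D$ be an abelian $2$-group of rank at most $5$ or an abelian $3$-group of rank at most $3$. Then $k(B)\le|D|$.
\end{Proposition}
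\begin{proof}
The group $E$ acts faithfully on the vector space $V:=\Omega_1(D)$. By Corollary~\ref{free}, it suffices to find $u\in V$ such that $\lvert\C_E(u)\rvert$ is $1$ or a prime.

Let $p=2$. Then $|E|$ divides $3^2\cdot5\cdot7\cdot31$, and $E$ is solvable by Burnside's transfer theorem. Its Fitting subgroup $A$ is abelian and self-centralizing. The span of $A$ in $\operatorname{End}(V)$ is a product of fields $K_i$ whose degrees add up to at most $5$. At most one $K_i$ is $\mathbb F_2$, and there are at most two others. So the odd order group $E$ normalizes each $K_i$, and $E/A$ embeds in $\prod\operatorname{Gal}(K_i|\mathbb F_2)$. Hence $|E:A|\in\{1,3,5\}$. Choose $u$ with a nonzero component in each $K_iV$. Then $\C_A(u)=1$, and $\lvert\C_E(u)\rvert$ divides $|E:A|$.

Let $p=3$. A subgroup of $E$ which centralizes a hyperplane has order at most $2$, so we may assume $\dim V=3$. Then $|E|$ divides $2^5\cdot13$. If $13$ divides $|E|$, the Sylow $13$-subgroup is normal and spans a field $\mathbb F_{27}$. The $3'$-group $E$ centralizes this field and so acts freely. Otherwise $E$ fixes one of the $13$ lines of $V$, and $V=V_1\oplus V_2$ with nonzero $E$-invariant summands. If both components of $u$ are nonzero, then $\C_E(u)$ centralizes a hyperplane.
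\end{proof}

\begin{Proposition}\label{abelianquotient}
Let $p=2$, and let $P:=D/\gen u$ be abelian of order at most $16$ for some $u\in\Z(D)$. If $P\not\cong C_2^4$ or $9\nmid e(B)$, then $k(B)\le|D|$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{abelian}, we may assume that $D$ is nonabelian. The group $H:=\C_E(u)$ acts faithfully on $P/\Phi(P)$, so by hypothesis $|H|$ divides $3\cdot5\cdot7$. Suppose that $h\in H$ has order $7$. Then $P$ is elementary abelian, and the commutator map of $D$ gives a nonzero $h$-invariant linear form on $\bigwedge^2P$. But the eigenvalues of $h$ on $P$ are $\omega,\omega^2,\omega^4$ and possibly $1$, where $\omega$ has order $7$. No two of them have product $1$, a contradiction.

So $|H|$ divides $15$. If $|H|=15$, then $H$ is cyclic and irreducible on $P\cong C_2^4$, hence acts freely. In all cases Corollary~\ref{free} applies.
\end{proof}

\begin{Theorem}\label{index9}
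If $|D:\gen u|\le9$ for some $u\in\Z(D)$, then $k(B)\le|D|$.
\end{Theorem}
\begin{proof}
Put $P:=D/\gen u$. If $P$ is cyclic, Corollary~\ref{free} applies. If $p=2$, then $P$ is metacyclic or abelian, and we use Theorem~\ref{metacyclic} or Proposition~\ref{abelianquotient}. There remains $P\cong C_3^2$, where we may assume $D'\ne1$ by Proposition~\ref{abelian}. As in \cite[Theorem~5]{S4}, $\C_E(u)$ preserves the commutator form on $P$. So it is a $3'$-subgroup of $\SL(2,3)$ and acts freely. Apply Corollary~\ref{free}.
\end{proof}

Taking $u$ of order $p$ gives the following.

\begin{Corollary}
Every $2$-block with $|D|\le16$ and every $3$-block with $|D|\le27$ satisfies $k(B)\le|D|$.
\end{Corollary}

\section{Index $16$ and $2$-blocks of defect $5$}

We begin with the one configuration to which Proposition~\ref{criterion} does not apply directly. Here we use the integrality of the sums in \eqref{star}.

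\begin{Proposition}\label{special}
Let $D=U\times V$ with $U\cong Q_8$ and $V\cong C_2^2$. Suppose that $E$ has order $9$ and normalizes $U$ and $V$. Then $k(B)\le28$.
\end{Proposition}
\begin{proof}
Let $x\in U$ have order $4$, let $z:=x^2$ and let $1\ne v\in V$. A proper self-centralizing subgroup $M$ of $D$ is isomorphic to $C_4\times V$. It is not essential, because $D$ centralizes $M/\Phi(M)$. So $\F$ is the fusion system of $D\rtimes E$, and its classes are represented by $1,z,x,v,zv,xv$. The block $b_{xv}$ is nilpotent.

Let $\rho$ be the regular character of $D/U$. Applying \eqref{star} to $4\cdot1_D-\rho$ shows that $4(m^v_\chi+m^{zv}_\chi+m^{xv}_\chi)$ is an integer. It is positive by \eqref{orth}. Summing over $\chi$, we get
\[k(B)\le4\bigl(l(b_v)+l(b_{zv})+1\bigr).\]
It suffices to prove $l(\beta)\le3$ for $\beta\in\{b_v,b_{zv}\}$.

The block $\beta$ has the fusion system of $(U\rtimes C_3)\times V$, with focal subgroup $U$. Since $D=U\Z(D)$, no nontrivial constituent of $\rho$ fixes a character $\chi\in\Irr(\beta)$. Hence $(\rho*\chi,\chi)=1$. Let $\theta\in\Irr(D/V)$ have degree $2$. Then \eqref{star}, applied in $\beta$ to $\rho$ and $\theta\rho$, gives
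\begin{equation}\label{two}
m^1_\chi+m^z_\chi+m^x_\chi=\tfrac14,\qquad 8(m^1_\chi-m^z_\chi)\in\mathbb Z.
\end{equation}

Let $\gamma$ be the block dominated by $\beta_z$. Its defect group is $U/\gen z\times V$, and its inertial quotient of order $3$ acts only on the first factor. As before, $m^1_\psi+m^{\overline x}_\psi=1/4$ for $\psi\in\Irr(\gamma)$, where $\overline x:=x\gen z$. The block $\gamma_{\overline x}$ is nilpotent, so $16m^{\overline x}_\psi$ is the square of the integer $d^{\overline x}_\psi$. Both contributions are positive by \eqref{orth}. This forces $m^{\overline x}_\psi=1/16$ and $m^1_\psi=3/16$. Summing over $\psi$ yields $l(\gamma)=3l(\gamma_{\overline x})=3$.

The fusion system of $\gamma$ is admissible by Corollary~\ref{free}. Since $d^z_\chi$ is a nonzero integral vector, Lemma~\ref{minimum} gives $m^z_\chi\ge3/32$ for $\chi\in\Irr(\beta)$. If $m^1_\chi>m^z_\chi$, then \eqref{two} would give $1/4\ge2m^z_\chi+1/8\ge5/16$. So $m^1_\chi\le m^z_\chi$ for all $\chi$, and $l(\beta)\le l(\beta_z)=3$.
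\end{proof}

In \cite{S1}, the nonabelian nonmetacyclic groups of order $16$ are handled one at a time. We treat them together.

\begin{Theorem}\label{index16}
Let $P:=D/\gen u$ have order $16$ for some $u\in\Z(D)$. If $P\not\cong C_2^4$ or $9\nmid e(B)$, then $k(B)\le|D|$.
\end{Theorem}
\begin{proof}
By Proposition~\ref{abelianquotient} and Theorem~\ref{metacyclic}, we may assume that $P$ is neither abelian nor of maximal class. Then $|\Z(P)|=4$ and $|P'|=2$. The proper self-centralizing subgroups of $P$ are the three maximal subgroups containing $\Z(P)$, and these are abelian.

\textbf{Case 1:} $\C_E(u)=1$.\\
We show that $\E:=\C_\F(u)/\gen u$ is admissible. Let $1\ne\alpha\in\Aut_\E(S)$ have odd order. By the extension axiom, we may assume that $S$ is self-centralizing. As $S\ne P$, it is abelian of order $8$. Since $\Aut(S)$ is not a $2$-group, $S\cong C_2^3$ and $\lvert\C_S(\alpha)\rvert\le2$.

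For the same reason every essential subgroup $M$ is elementary abelian of order $8$. There are at most two of them, since $P$ does not have exponent $2$. The group $\Aut_\E(M)\le\GL(3,2)$ has a Sylow subgroup $\Aut_P(M)$ of order $2$, so it is isomorphic to $S_3$. Hence $V_M:=[M,\Aut_\E(M)]$ is a four-group with $V_M\cap\Z(P)=P'$. By Alperin's fusion theorem, $\foc(\E)$ is $P'$, or some $V_M$, or a product $V_{M_1}V_{M_2}$ of order $8$ which covers $P/\Z(P)$. In each case $\foc(\E)\cap\Z(P)=P'$. So $n(\E)=2$, and Proposition~\ref{criterion} applies.

\textbf{Case 2:} There is $1\ne\alpha\in\C_E(u)$.\\
Let $Y$ be the preimage of $\Z(P)$ in $D$. Since $\alpha$ centralizes $\gen u$, $P'$ and $\Z(P)/P'$, it centralizes $Y$. So it acts with order $3$ on $D/Y\cong C_2^2$. Put $U:=[D,\alpha]$. Then $D=UY$, and $U$ centralizes the normal subgroup $Y$. In particular $U'$ maps onto $P'$, and $\gen uU'$ is a central subgroup of index at most $2$ in $Y$. Thus $Y$ is abelian and $Y=\Z(D)$. Since $|D:\Z(D)|=4$, we have $D'=\gen z$ for an involution $z$, and $z\notin\gen u$.

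If $E$ centralizes $\Z(D)$, then $|E|=3$ and Corollary~\ref{free} applies to $z$. Otherwise $E$ acts nontrivially on $\Z(D)/\gen z$. This abelian group has a cyclic subgroup of index $2$, so it is a four-group. As $E$ acts faithfully on $D/\Z(D)\times\Z(D)/\gen z$, we get $|E|=9$. Moreover $\Z(D)=\gen z\times V$ with $V:=[\Z(D),E]\cong C_2^2$. Coprime action on the abelian group $D/\gen z$ gives $U\cap\Z(D)=\gen z$. Hence $U\cong Q_8$ and $D=U\times V$. The abelian group $E$ normalizes both factors, and Proposition~\ref{special} applies.
\end{proof}

\begin{Corollary}\label{defect5}
Let $|D|=32$. If $D\not\cong D_8*D_8$ or $9\nmid e(B)$, then $k(B)\le32$.
\end{Corollary}
\begin{proof}
By Proposition~\ref{abelian} and Theorem~\ref{index16}, we may assume that $D$ is nonabelian, that $9\mid e(B)$, and that $\Phi(D)=\gen u$ for every central involution $u$. Then $\Z(D)$ is cyclic of order at most $4$. The commutator form shows that $|D:\Z(D)|$ is a square, so $D$ is extraspecial. Since $\operatorname{Out}(D_8*Q_8)\cong S_5$ has order not divisible by $9$, only $D_8*D_8$ remains.
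\end{proof}

The exception in Corollary~\ref{defect5} is the same as in \cite{S1}. Sambale later removed it in \cite{Further}.

\end{document}
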